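\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\G}{\mathbb G}
\newcommand{\W}{\mathbf W}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\Dp}{\Delta_{\mathbb G,\,p}\,}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Lane--Emden equations on Carnot groups]
{A short proof of the existence criteria for quasilinear Lane--Emden equations on Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Phuc and Verbitsky on the solvability of $-\Dp u=u^q+\om$, with $\om$ a measure, in a bounded open subset of a Carnot group. It covers all five of their criteria and all $1<p<\infty$, $q>p-1$. No dyadic cubes, good-$\lambda$ inequalities or capacitary strong type inequalities are used. The main step is an elementary proof of Wolff's inequality in which only two scales are compared at a time. We also find the sharp dependence of the capacitary smallness condition on the diameter of the domain.
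\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper is concerned with the Dirichlet problem
\begin{equation}\label{LE}
\left\{\begin{array}{rcll}
-\Dp u&=&u^q+\om&\text{in }\Om,\\
u&=&0&\text{on }\partial\Om.
\end{array}\right.
\end{equation}
Here $\Om$ is a bounded open subset of a Carnot group $\G$ of homogeneous dimension $M$, $\om$ is a nonnegative finite measure on $\Om$, $q>p-1>0$, and
$$\Dp u=\sum_{i=1}^m X_i(|Xu|^{p-2}X_iu)$$
is the horizontal $p$-Laplacian (see Sect.~\ref{groups}). Phuc and Verbitsky characterized the admissible data $\om$, first in $\mathbb R^N$ \cite{PV1}, \cite{PV2} and then on Carnot groups \cite{PV3}. Our aim is a simpler proof of the main theorem of \cite{PV3}.

Most of the work in \cite{PV3} goes into inequalities for potentials. They are derived from the dyadic decompositions of \cite{SW}, \cite{Chr}, the discrete inequalities of \cite{COV}, and Wolff's inequality on stratified groups \cite{CLL}. Two further steps are obtained by adapting Euclidean proofs: the passage from capacities to trace inequalities \cite{AH}, which rests on the capacitary strong type inequality, and an iterated potential estimate from \cite{PV1}. Another known route to inequalities of Wolff type goes through good-$\lambda$ estimates; see \cite{MW}, and \cite{ARSW} for Ahlfors regular spaces. The method of Phuc and Verbitsky has since been applied to systems \cite{BNV}, nonlocal equations \cite{NOS}, and exponential source terms on Carnot groups \cite{MaW}.

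Throughout we write
$$a=\frac1{p-1},\qquad s=\frac q{p-1}>1,\qquad s'=\frac{q}{q-p+1},\qquad R=\diam(\Om).$$
Measures are nonnegative Borel measures, extended by zero to $\G$, and a function $f\ge0$ is identified with $f\,dx$. The restriction of $\om$ to $B$ is $\om_B$. The truncated Wolff potential of $\mu$ is
$$\W^r\mu(x)=\W^r_{1,\,p}\mu(x)=\int_0^r\Big[\frac{\mu(B_t(x))}{t^{M-p}}\Big]^{a}\frac{dt}t,$$
and we abbreviate $\W=\W^{2R}$. With $h$ the heat kernel of the sub-Laplacian, the Bessel kernel and potential of order $p$ are
$$\mathbf G_p(x)=\frac1{\Gamma(p/2)}\int_0^\infty t^{p/2}e^{-t}h(x,t)\frac{dt}t,\qquad
\mathbf G_p\mu(x)=\int_\G\mathbf G_p(y^{-1}x)\,d\mu(y).$$
The Bessel capacity of a compact set $E$ is
$$C_{p,\,s'}(E)=\inf\Big\{\int_\G f^{s'}dx:\ f\ge0,\ \mathbf G_pf\ge1\text{ on }E\Big\}.$$
The group, with its vector fields and Haar measure, is fixed. Dependence of a constant on these data is indicated by $M$ in \cite{PV3} and by $\G$ here. We write $\lesssim$ and $\cong$ for inequalities and equivalences with constants depending only on $\G,p,q$.

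We use the notion of solution introduced in \cite{PV3}; the terms in it are recalled in Sects.~\ref{groups} and \ref{super}.

\begin{definition}\label{def}
Let $\mu$ be a finite measure on $\Om$. A $p$-superharmonic function $u$ in $\Om$ is a \emph{potential theoretic solution} with datum $\mu$ if $-\Dp u=\mu$ in $\mathcal D'(\Om)$, $\min\{u,k\}\in S^{1,p}_0(\Om)$ for all $k>0$, and $u\le A\,\W\mu$ everywhere in $\Om$. The constant $A=A(\G,p)$ is fixed in Theorem \ref{operator}. For problem \eqref{LE} the datum is $\mu=u^q+\om$.
\end{definition}

\begin{theorem}[cf.\ {\cite[Theorem 1.2]{PV3}}]\label{main}
Let $p>1$, $q>p-1$, and let $\om$ be a finite measure on $\Om$. Suppose that $\supp\om\Subset\Om$ and that $-\Dp u=u^q+\om$ in $\mathcal D'(\Om)$ for some nonnegative $p$-superharmonic $u\in L^q(\Om)$. Then the following hold for some $C>0$.
\begin{itemize}
\item[(i)] $\displaystyle\int_\G(\mathbf G_pf)^{s'}d\om\le C\int_\G f^{s'}dx$ for all $0\le f\in L^{s'}(\G)$.
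\item[(ii)] $\om(E)\le C\,C_{p,\,s'}(E)$ for all compact sets $E\subset\Om$.
\item[(iii)] $\displaystyle\int_\G[\W(g\,d\om)]^q\,dx\le C\int_\G g^s\,d\om$ for all $0\le g\in L^s(d\om)$.
\item[(iv)] $\displaystyle\int_B(\W\om_B)^q\,dx\le C\,\om(B)$ for all balls $B\subset\G$.
\item[(v)] $\W[(\W\om)^q]\le C\,\W\om$ everywhere in $\Om$.
\end{itemize}

Conversely, there are $C_0,\kappa>0$, depending only on $\G,p,q$, with the following property. Let $\om$ be any finite measure on $\Om$. If one of {\rm(iii)--(v)} holds with $C\le C_0$, or one of {\rm(i), (ii)} holds with $C\le C_0\max\{1,R\}^{-ps'}$, then \eqref{LE} has a nonnegative potential theoretic solution $u\in L^q(\Om)$, and
$$u\le\kappa\,\W\om\quad\text{in }\Om.$$
\end{theorem}

The factor $\max\{1,R\}^{-ps'}$ is absent from the statement in the arXiv version of \cite{PV3}. It is a necessary correction: Remark \ref{sharp} shows that the converse is false for large domains without it, and that its exponent is optimal. An unspecified dependence on the diameter appears in the Euclidean results of \cite{BNV}, \cite{NOS}.

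Three things make the proof short. The first and main one is the proof of Wolff's inequality (Theorem \ref{wolff}). Comparing each scale with the dominant one bounds a power of a sum over scales by a sum over \emph{pairs} of scales, and a pair is handled by Fubini's theorem. This treats Wolff and Bessel potentials at once, with no cases in $p$ or $q$. Second, in the necessity part we use a maximal function with an enlarged ball in the denominator, as in \cite{NTV}, so the failure of the Besicovitch covering lemma on $\G$ does no harm. Third, we go from (ii) directly to (iv) by the standard duality between weak type and testing inequalities, so the capacitary strong type inequality is never needed.

Wolff's inequality itself is known: see \cite{HW}, \cite{MW}, \cite{JPW} in $\mathbb R^N$, and \cite{CLL}, \cite{PV3} on groups. Reduction to pairs of scales is a familiar device in proofs of refined Sobolev and Strichartz inequalities; see, e.g., \cite{KV}. The use of a maximal function for necessity, the construction of solutions by comparison and iteration, and the splitting behind (iv)$\Rightarrow$(v) are ideas of Phuc and Verbitsky. We prove all of these steps in full. Apart from standard facts and the Gaussian bounds for $h$, we quote only two theorems of Trudinger and Wang on $p$-superharmonic functions, which are also the starting point of \cite{PV3}. The proof of Theorem \ref{main} is completed at the end of Sect.~\ref{proofs}.

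\section{Balls, kernels and averages on Carnot groups}\label{groups}

A Carnot group $\G$ is a connected, simply connected nilpotent Lie group with a stratified Lie algebra $V_1\oplus\dots\oplus V_\ell$ generated by $V_1$. Fix a basis $X_1,\dots,X_m$ of $V_1$ and put $Xu=(X_1u,\dots,X_mu)$. Let $d$ be the associated Carnot--Carath\'eodory metric, which is left-invariant, and let $B_t(x)$ be its open balls. Their Haar measure is
$$|B_t(x)|=|B_t|=|B_1|\,t^M,\qquad M=\sum_i i\dim V_i.$$
We write $\|\cdot\|_s$ for the norm of $L^s(\G,dx)$.

For a bounded open set $D$, the space $S^{1,p}_0(D)$ is the closure of $C_0^\infty(D)$ in the norm $\|v\|_p+\|Xv\|_p$. It embeds compactly in $L^p(D)$, and
\begin{equation}\label{poincare}
\int_D|v|^p\,dx\le c(\G,p)\,(\diam D)^p\int_D|Xv|^p\,dx,\qquad v\in S^{1,p}_0(D);
\end{equation}
see \cite{HK}. The heat kernel satisfies $h(x^{-1},t)=h(x,t)$, $\int h(x,t)\,dx=1$, and, for some $c=c(\G)\geq 1$,
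\begin{equation}\label{gauss}
c^{-1}t^{-M/2}e^{-c|x|^2/t}\le h(x,t)\le c\,t^{-M/2}e^{-|x|^2/(ct)},
\end{equation}
where $|x|$ is the distance from $x$ to the identity; see \cite{Fol} and \cite[Chapter IV]{VSC}. In particular, $\mathbf G_p$ is a symmetric kernel with integral $1$.

For a finite measure $\mu$ on $\G$ put
$$P_t\mu(x)=\frac{\mu(B_t(x))}{|B_t|}.$$
The kernel of $P_t$ is also symmetric with integral $1$. Hence $P_t$ is a contraction on $L^s$, and $P_t\mu$ is a bounded function with integral $\mu(\G)$ which tends to $\mu$ in $\mathcal D'(\G)$ as $t\to0$.

\begin{lemma}\label{average}
If $0<t\le\rho$, then
\begin{gather}
\|P_\rho\mu\|_s\le2^M\|P_t\mu\|_s,\label{mono}\\
\int_\G P_t\mu\,(P_\rho\mu)^{s-1}dx\lesssim\|P_\rho\mu\|_s^s.\label{pair}
\end{gather}
\end{lemma}

\begin{proof}
By Fubini's theorem,
$$\int_{B_\rho(x)}P_t\mu\,dy=\int_\G\frac{|B_t(z)\cap B_\rho(x)|}{|B_t|}\,d\mu(z).$$
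The last integrand is at most $1$. It equals $1$ if $d(x,z)\le\rho-t$ and vanishes if $d(x,z)\ge\rho+t$. Using this with the radii $2\rho$ and $\rho$, we get
$$P_\rho\mu\le2^MP_{2\rho}P_t\mu,\qquad P_\rho P_t\mu\le2^MP_{2\rho}\mu.$$
The first inequality gives \eqref{mono}. Next, $P_\rho\mu(x)\le2^MP_{2\rho}\mu(y)$ for all $y\in B_\rho(x)$, so $(P_\rho\mu)^{s-1}\lesssim P_\rho[(P_{2\rho}\mu)^{s-1}]$. By the symmetry of $P_\rho$, the second inequality, and \eqref{mono},
\[
\int_\G P_t\mu\,(P_\rho\mu)^{s-1}dx\lesssim\int_\G P_\rho P_t\mu\,(P_{2\rho}\mu)^{s-1}dx
\lesssim\|P_{2\rho}\mu\|_s^s\lesssim\|P_\rho\mu\|_s^s.\qedhere
\]
\end{proof}

\section{$p$-superharmonic functions and their measures}\label{super}

Let $D\subset\G$ be open. A lower semicontinuous function $u:D\to(-\infty,\infty]$, not identically infinite on any component, is \emph{$p$-superharmonic} if it has the following comparison property: whenever $D'\Subset D$ is open and $v\in C(\overline{D'})$ is a weak solution of $\Dp v=0$ in $D'$ with $v\le u$ on $\partial D'$, we have $v\le u$ in $D'$. Such a function has the generalized gradient $Xu=\lim_{k\to\infty}X\min\{u,k\}$, with $|Xu|^{p-1}\in L^1_{\rm loc}(D)$, and the distribution $-\Dp u$ is a Radon measure $\mu[u]$ \cite{TW}.

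We use the following standard facts. They are in \cite{HKM} for $\mathbb R^N$, and in \cite{BB}, \cite{BBP} for a class of metric spaces that contains all Carnot groups.
\begin{itemize}
\item[(a)] A weak supersolution agrees a.e.\ with a $p$-superharmonic function. An inequality between two $p$-superharmonic functions that holds a.e.\ holds everywhere.
\item[(b)] An increasing limit of $p$-superharmonic functions is $p$-superharmonic if it is finite a.e.
\item[(c)] The infimum of a sequence of nonnegative $p$-superharmonic functions agrees a.e.\ with a $p$-superharmonic function.
\end{itemize}

The two theorems of Trudinger and Wang are as follows. In $\mathbb R^N$ the second is due to Kilpel\"ainen and Mal\'y \cite{KM1}, \cite{KM2}.

\begin{theorem}[\cite{TW}]\label{weak}
If $u_n$ and $u$ are nonnegative $p$-superharmonic functions in $D$ and $u_n\to u$ a.e., then $\mu[u_n]\to\mu[u]$ in $\mathcal D'(D)$.
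\end{theorem}

\begin{theorem}[\cite{TW}]\label{pointwise}
There is $c=c(\G,p)$ such that every nonnegative $p$-superharmonic function $u$ in $B_{3r}(x)$ satisfies, with $\mu=\mu[u]$,
$$c^{-1}\,\W^r\mu(x)\le u(x)\le c\,\Big(\inf_{B_r(x)}u+\W^{2r}\mu(x)\Big).$$
\end{theorem}

All our passages to the limit in the equation use one compactness lemma, modelled on \cite{KM1}. For $D$ bounded and $L\ge0$, let $\mathcal K_L(D)$ be the set of nonnegative $p$-superharmonic functions $u$ in $D$ such that
$$\min\{u,k\}\in S^{1,p}_0(D)\quad\text{and}\quad\int_D|X\min\{u,k\}|^p\,dx\le kL\qquad\text{for all }k>0.$$
By \eqref{poincare}, these functions satisfy
\begin{equation}\label{tail}
k^{p-1}|\{u\ge k\}|\le c(\G,p)\,(\diam D)^pL,\qquad k>0.
\end{equation}

\begin{lemma}\label{compact}
With the metrizable topology of convergence in measure, $\mathcal K_L(D)$ is compact, and $u\mapsto\mu[u]$ is continuous from $\mathcal K_L(D)$ to $\mathcal D'(D)$.
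\end{lemma}

\begin{proof}
Let $u_n\in\mathcal K_L(D)$. By the compact embedding and a diagonal argument, we may pass to a subsequence along which $\min\{u_n,k\}$ converges a.e.\ for every positive integer $k$. Then $u_n$ converges a.e.\ to $u=\sup_j\inf_{n\ge j}u_n$, which is finite a.e.\ by \eqref{tail} and Fatou's lemma. By (a)--(c), $u$ has a $p$-superharmonic representative. For each $k>0$ the functions $\min\{u_n,k\}$ are bounded in $S^{1,p}_0(D)$, so they converge weakly there to $\min\{u,k\}$. Thus $u\in\mathcal K_L(D)$. Continuity follows from Theorem \ref{weak} by passing to a.e.\ convergent subsequences.
\end{proof}

\section{Lane--Emden equations and inequalities of Wolff type}\label{proofs}

We treat existence first and the potential inequalities afterwards. If $\mu$ is a measure on $\Om$ and $x\in\Om$, then $\mu(B_t(x))=\mu(\Om)$ for all $t>R$. Hence, with constants depending only on $M$ and $p$,
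\begin{equation}\label{mass}
[R^{p-M}\mu(\Om)]^a\lesssim\W\mu(x),\qquad\W^{4R}\mu(x)\lesssim\W\mu(x).
\end{equation}

\begin{theorem}\label{operator}
For a suitable $A=A(\G,p)$, one can assign to every finite measure $\mu$ on $\Om$ a potential theoretic solution $U\mu\in\mathcal K_{\mu(\Om)}(\Om)$ with datum $\mu$, in such a way that $\mu\le\nu$ implies $U\mu\le U\nu$.
\end{theorem}

\begin{proof}
Let $D\supset\Om$ be bounded and open. Let $u_n\in S^{1,p}_0(D)$ be the unique weak solution of $-\Dp u_n=P_{1/n}\mu$ in $D$; it exists by minimization, the right side being bounded. It is a nonnegative supersolution, and testing with $\min\{u_n,k\}$ shows that $u_n\in\mathcal K_{\mu(\Om)}(D)$.

Fix one free ultrafilter on $\mathbb N$ for all $D$ and $\mu$, and let $U_D\mu$ be the limit of $u_n$ along it. By Lemma \ref{compact} this limit exists in $\mathcal K_{\mu(\Om)}(D)$ and solves $-\Dp U_D\mu=\mu$ in $\mathcal D'(D)$. Moreover,
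\begin{equation}\label{compare}
U_D\mu\le U_{D'}\nu\ \text{ in }D\qquad\text{if }D\subset D'\text{ and }\mu\le\nu.
\end{equation}
Indeed, let $v_n$ be the approximations of $U_{D'}\nu$. Testing both equations with $(u_n-v_n)^+\in S^{1,p}_0(D)$ and using the strict monotonicity of $\xi\mapsto|\xi|^{p-2}\xi$ gives $u_n\le v_n$ a.e. This passes to the limit, and then holds everywhere by (a).

Put $U=U_\Om$. Only the pointwise bound remains. Given $x\in\Om$, let $v=U_{B_{3R}(x)}\mu$ and $k=\inf_{B_R(x)}v$. By \eqref{tail}, $k^{p-1}R^M\lesssim R^p\mu(\Om)$, so $k\lesssim\W\mu(x)$ by \eqref{mass}. Now \eqref{compare} and Theorem \ref{pointwise} give $U\mu(x)\le v(x)\le A\,\W\mu(x)$.
\end{proof}

\begin{theorem}\label{iterate}
Let $\kappa=2^{a+1}A$. If a finite measure $\om$ on $\Om$ satisfies {\rm(v)} with $C\le\kappa^{-s}$, then \eqref{LE} has a potential theoretic solution $u\in L^q(\Om)$ with $0\le u\le\kappa\,\W\om$.
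\end{theorem}

\begin{proof}
Let $w=\chi_\Om\W\om$. Since $w\lesssim(R^p\sup_tP_t\om)^a$, the Hardy--Littlewood maximal theorem gives a point $x\in\Om$ with $w(x)<\infty$. By (v) we have $\W(w^q)(x)<\infty$, so $w\in L^q(\Om)$ by \eqref{mass}.

Set $u_0=0$ and $u_{j+1}=U(u_j^q+\om)$. If $u_j\le\kappa w$, then $u_j^q+\om$ is a finite measure, and
$$u_{j+1}\le A\,\W(u_j^q+\om)\le2^aA\,[\kappa^s\W(w^q)+w]\le\kappa w\quad\text{in }\Om.$$
So the sequence is well defined, and it increases because $U$ preserves order. It lies in $\mathcal K_L(\Om)$ with $L=\kappa^q\int w^qdx+\om(\Om)$. By (b) and Lemma \ref{compact}, its pointwise limit $u\le\kappa w$ belongs to $\mathcal K_L(\Om)$ and satisfies $\mu[u]=\lim_j(u_j^q+\om)=u^q+\om$. Finally, $u_{j+1}\le A\,\W(u^q+\om)$ for all $j$, so $u$ obeys the same bound.
\end{proof}

We come to the main step. For a finite measure $\mu$ on $\G$ and $b,r>0$, put $r_k=2^{-k}r$ and
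$$N^r_b\mu=\Big(\int_0^r(t^pP_t\mu)^b\,\frac{dt}t\Big)^{1/b},\qquad
\mathcal E_r(\mu)=\sum_{k=0}^\infty\|r_k^pP_{r_k}\mu\|_s^s.$$
Thus $(\W^r\mu)^q=|B_1|^s(N_a^r\mu)^s$, while $N_1^r\mu$ is a truncated linear potential. Applying \eqref{mono} term by term gives
\begin{equation}\label{scale}
\mathcal E_\rho(\mu)\lesssim(\rho/r)^{ps}\,\mathcal E_r(\mu),\qquad0<r\le\rho.
\end{equation}

\begin{theorem}\label{wolff}
For every $b>0$ we have $\|N_b^r\mu\|_s^s\cong\mathcal E_r(\mu)$, with constants depending only on $M,p,q,b$.
\end{theorem}

\begin{proof}
Let $F_k=r_k^pP_{r_k}\mu$. Fix $n$ and put
$$\Sigma_b=\Big(\sum_{k=0}^nF_k^b\Big)^{1/b},\qquad
H=\sum_{0\le k\le j\le n}2^{j-k}F_jF_k^{s-1},\qquad
J=\sum_{k=0}^n\|F_k\|_s^s<\infty.$$
At a given point, choose an index $i\le n$ for which $F_i$ is largest. For each $l\le n$, the term of $H$ with $\{j,k\}=\{i,l\}$ is at least $2^{|l-i|}F_l^s$. Therefore $F_l\le2^{-|l-i|/s}H^{1/s}$, and summing a geometric series gives
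$$\Sigma_b^s\lesssim H.$$
By \eqref{pair}, $\int F_jF_k^{s-1}dx\lesssim2^{-p(j-k)}\|F_k\|_s^s$ for $j\ge k$. Since $p>1$, it follows that
\begin{equation}\label{upper}
\|\Sigma_b\|_s^s\lesssim\int_\G H\,dx\lesssim J.
\end{equation}
In the other direction, $\sum_{k\le n}F_k^s\le\Sigma_b^{s-1}\Sigma_1$. H\"older's inequality and \eqref{upper} with $b=1$ give $J\lesssim\|\Sigma_b\|_s^{s-1}J^{1/s}$. Hence $\|\Sigma_b\|_s^s\cong J$, uniformly in $n$.

Now let $n\to\infty$. For $r_{k+1}\le t\le r_k$ we have $F_{k+1}\lesssim t^pP_t\mu\lesssim F_k$, so
$$\sum_{k\ge1}F_k^b\lesssim(N_b^r\mu)^b\lesssim\sum_{k\ge0}F_k^b.$$
Thus $\mathcal E_{r/2}(\mu)\lesssim\|N_b^r\mu\|_s^s\lesssim\mathcal E_r(\mu)$, and \eqref{scale} finishes the proof.
\end{proof}

\begin{corollary}\label{bessel}
For every finite measure $\mu$ on $\G$ and every $r>0$,
$$\min\{1,r\}^{ps}\,\|\mathbf G_p\mu\|_s^s\lesssim\int_\G(\W^r\mu)^q\,dx\lesssim\max\{1,r\}^{ps}\,\|\mathbf G_p\mu\|_s^s.$$
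\end{corollary}

\begin{proof}
The middle term increases with $r$, and is comparable to $\mathcal E_r(\mu)$ by Theorem \ref{wolff} with $b=a$. In view of \eqref{scale}, it suffices to show that $\|\mathbf G_p\mu\|_s^s\cong\mathcal E_1(\mu)$. By \eqref{gauss},
$$\frac{\chi_{\{|x|<t\}}}{t^M}\lesssim h(x,t^2)\lesssim\frac{t}{\max\{t,|x|\}^{M+1}}
\cong t\int_t^\infty\frac{\chi_{\{|x|<\rho\}}}{\rho^M}\,\frac{d\rho}{\rho^2}.$$
Integrate against $t^{p-1}e^{-t^2}dt$ and convolve with $\mu$. Since $\int_0^\rho t^pe^{-t^2}dt\lesssim\min\{\rho^{p+1},1\}$, we obtain
$$N_1^1\mu\lesssim\mathbf G_p\mu\lesssim N_1^1\mu+\int_1^\infty P_\rho\mu\,\frac{d\rho}{\rho^2}.$$
By \eqref{mono}, the last term has $L^s$ norm at most $2^M\|P_1\mu\|_s\le2^M\mathcal E_1(\mu)^{1/s}$. Now apply Theorem \ref{wolff} with $b=1$.
\end{proof}

The next lemma extracts a weighted inequality from a solution.

\begin{lemma}\label{necessary}
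Let $\om$ be a finite measure on $\Om$, and let $u\in L^q(\Om)$ be nonnegative and $p$-superharmonic with $\mu[u]=u^q+\om$. If $B_{16r}(z)\subset\Om$ for all $z\in\supp\om$, then
$$\int_\G[\W^r(g\,d\om)]^q\,dx\lesssim\int_\G g^s\,d\om,\qquad0\le g\in L^s(d\om).$$
\end{lemma}

\begin{proof}
Let $\mu=u^q+\om$ and, with the convention $0/0=0$,
$$\mathbf Mg(x)=\sup_{0<t<r}\frac1{\mu(B_{5t}(x))}\int_{B_t(x)}|g|\,d\om.$$
Rational $t$ suffice in the supremum, so $\mathbf Mg$ is a Borel function. By the $5r$-covering lemma, the set $\{\mathbf Mg>\lambda\}$ is covered by countably many balls $5B_i$ such that the $B_i$ are disjoint and $\lambda\mu(5B_i)<\int_{B_i}|g|\,d\om$. Hence $\lambda\,\mu(\{\mathbf Mg>\lambda\})\le\int|g|\,d\om$. Also $\mathbf Mg\le\|g\|_{L^\infty(d\om)}$, because $\om\le\mu$. By Marcinkiewicz interpolation, $\mathbf M$ maps $L^s(d\om)$ to $L^s(d\mu)$ with a bound depending only on $s$.

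If $\W^r(g\,d\om)(x)>0$, then $d(x,\supp\om)<r$, so $B_{15r}(x)\subset\Om$. At such points the definition of $\mathbf M$ and Theorem \ref{pointwise} give
$$\W^r(g\,d\om)(x)\lesssim\mathbf Mg(x)^a\,\W^{5r}\mu(x)\lesssim\mathbf Mg(x)^a\,u(x).$$
Consequently,
\[
\int_\G[\W^r(g\,d\om)]^qdx\lesssim\int_\Om(\mathbf Mg)^su^q\,dx\le\int_\G(\mathbf Mg)^sd\mu\lesssim\int_\G g^sd\om.\qedhere
\]
\end{proof}

The last lemma uses the splitting of \cite{PV1}; see also \cite[Sect.~2]{BNV}.

\begin{lemma}\label{testing}
If a finite measure $\om$ on $\Om$ satisfies {\rm(iv)} with constant $C$, then $\W[(\W\om)^q]\lesssim C^a\,\W\om$ everywhere in $\Om$.
\end{lemma}

\begin{proof}
Fix $x\in\Om$, and put
$$\sigma(t)=t^{p-M}\om(B_{2t}(x)),\qquad T(t)=\int_t^{2R}\sigma(\tau)^a\,\frac{d\tau}\tau.$$
By \eqref{mass}, $T(0)\cong\W^{4R}\om(x)\lesssim\W\om(x)$.

Let $0<t<2R$, $B=B_{2t}(x)$ and $\rho=\min\{2t,R\}\cong t$. All the mass of $\om_B$ lies within distance $\rho$ of $x$. So $\om_B(B_\tau(y))=\om(B)$ whenever $y\in B_{\rho/2}(x)$ and $3\rho/2<\tau<2\rho$. Hence $\W\om_B\gtrsim\sigma(t)^a$ on $B_{\rho/2}(x)$, and (iv) gives $t^M\sigma(t)^s\lesssim C\,t^{M-p}\sigma(t)$. That is, $\sigma(t)\lesssim(Ct^{-p})^{1/(s-1)}$. Inserting this in the definition of $T$, we get
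\begin{equation}\label{growth}
t^{pa}\,T(t)^{s-1}\lesssim C^a.
\end{equation}

For $y\in B_t(x)$ we have $B_\tau(y)\subset B_{2\max\{t,\tau\}}(x)$, and therefore $\W\om(y)\le\W\om_B(y)+T(t)$. Using (iv) again,
$$t^{p-M}\int_{B_t(x)}(\W\om)^q\,dy\lesssim C\sigma(t)+t^p\,T(t)^q.$$
Raise this to the power $a$ and integrate against $dt/t$ to obtain
$$\W[(\W\om)^q](x)\lesssim C^a\,T(0)+\int_0^{2R}t^{pa}\,T(t)^s\,\frac{dt}t.$$
Since $T(t)^s=s\int_t^{2R}T(\tau)^{s-1}\sigma(\tau)^a\,d\tau/\tau$, Fubini's theorem and \eqref{growth} give
\[
\int_0^{2R}t^{pa}\,T(t)^s\,\frac{dt}t=\frac s{pa}\int_0^{2R}\tau^{pa}\,T(\tau)^{s-1}\sigma(\tau)^a\,\frac{d\tau}\tau\lesssim C^a\,T(0).\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
The implications (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(iv) hold with the same constant. The first follows from the definition of capacity, and the second by taking $g=\chi_B$.

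\emph{Necessity.} Since $\supp\om\Subset\Om$, Lemma \ref{necessary} applies for some $r>0$. Together with the left inequality of Corollary \ref{bessel}, it gives
$$\|\mathbf G_p(g\,d\om)\|_s^s\lesssim\min\{1,r\}^{-ps}\int_\G g^s\,d\om,\qquad0\le g\in L^s(d\om).$$
This yields (i) by duality, and (iii) by the right inequality of Corollary \ref{bessel}. Then (ii) and (iv) follow, and Lemma \ref{testing} gives (v).

\emph{Sufficiency.} Suppose that (ii) holds with constant $C$, and let $f\ge0$ with $\|f\|_{s'}=1$. The function $f/\lambda$ is admissible for the capacity of every compact subset of $\{\mathbf G_pf>\lambda\}$. By the inner regularity of $\om$, it follows that $\om(\{\mathbf G_pf>\lambda\})\le C\lambda^{-s'}$. Thus, for every ball $B$,
\begin{align*}
\int_\G f\,\mathbf G_p\om_B\,dx=\int_B\mathbf G_pf\,d\om
&\le\int_0^\infty\min\{\om(B),C\lambda^{-s'}\}\,d\lambda\\
&=s\,C^{1/s'}\om(B)^{1/s}.
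\end{align*}
Hence $\|\mathbf G_p\om_B\|_s^s\le s^sC^{s-1}\om(B)$. Since $s'(s-1)=s$, Corollary \ref{bessel} gives
$$\int_\G(\W\om_B)^q\,dx\lesssim\big(C\max\{1,R\}^{ps'}\big)^{s-1}\om(B).$$

So each of (i)--(iv), with the bound on $C$ stated in the theorem, implies (iv) with a constant $\lesssim C_0+C_0^{s-1}$. By Lemma \ref{testing}, we can choose $C_0=C_0(\G,p,q)$ so small that in all five cases (v) holds with a constant at most $\kappa^{-s}$. Theorem \ref{iterate} now provides the solution.
\end{proof}

\begin{remark}\label{sharp}
The factor $\max\{1,R\}^{-ps'}$ cannot be improved. Let $\Om=B_L(x_0)$, so that $R\cong L$, and let $\om=\varepsilon\chi_{B_{L/2}(x_0)}$. Since $\mathbf G_p$ is a contraction on $L^{s'}$, conditions (i) and (ii) hold with $C=\varepsilon$ for every $L$. Suppose that \eqref{LE} has a solution, and apply Lemma \ref{necessary} with $r=L/32$ and $g=1$. On $B_{L/4}(x_0)$ we have $\W^r\om\cong(\varepsilon L^p)^a$, so $L^M(\varepsilon L^p)^s\lesssim\varepsilon L^M$. Thus solvability forces $\varepsilon\lesssim R^{-ps'}$.
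\end{remark}

\end{document}
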